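\documentclass{amsart}
\usepackage{amssymb}

\newcommand\CH{\mathsf{CH}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}_2}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calF{\mathcal{F}}
\newcommand\calG{\mathcal{G}}
\newcommand\calM{\mathcal{M}}
\newcommand\calS{\mathcal{S}}
\newcommand\calT{\mathcal{T}}
\newcommand\calU{\mathcal{U}}
\newcommand\calX{\mathcal{X}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Fn{\operatorname{Fn}}
\newcommand\sh{\operatorname{sh}}
\newcommand\tr{\operatorname{tr}}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\card[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
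\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{A universal sofic group without outer automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under $\CH$ every metric ultraproduct of the finite symmetric groups has outer
automorphisms. We show that after adding $\aleph_2$ Cohen reals to a suitable
model of $\GCH$ there is a free ultrafilter for which it has none.
For the same ultrafilter two metric ultraproducts of symmetric groups, or two
tracial ultraproducts of matrix algebras, are isomorphic only if the ratio of
the degrees tends to~$1$.
These facts are derived from one property of the ultrafilter, which is modelled
on the $\aleph_0$-ideal subalgebras of Dow and Hart.
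\end{abstract}

\maketitle

\section*{Introduction}

An ultraproduct of finite structures has some obvious automorphisms, namely
the ultraproducts of automorphisms of the factors.
The Continuum Hypothesis~($\CH$) supplies many more, because it makes the
ultraproduct saturated.
It is usually much harder to decide whether one can do without~$\CH$.

Our main example is the following.
Give $\Sym(n)$ the normalized Hamming metric, take a free ultrafilter~$\calU$
on~$\omega$, and divide $\prod_n\Sym(n)$ by the subgroup of sequences whose
distance to the identity tends to~$0$ along~$\calU$.
The quotient~$\calS_\calU$ is called a \emph{universal sofic group}, since its
countable subgroups are exactly the countable sofic groups~\cite{ES}.
Under~$\CH$ it is a saturated metric structure of density~$\aleph_1$ and
therefore has $2^{\aleph_1}$ automorphisms (see \cite[Chapter~16]{FaBook}), of
which only $\aleph_1$ are inner.
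The problem is whether $\ZFC$ alone proves that $\calS_\calU$ has an outer
automorphism.

For the ordinary ultraproduct of the groups $\Sym(n)$ the answer is known.
L\"ucke and Thomas~\cite{LT} deduced from work of Shelah~\cite{Sh3} that,
consistently, there is an ultrafilter for which all its automorphisms are inner.
This does not decide the problem for the quotient~$\calS_\calU$, whose
automorphisms have no evident reason to lift, and as far as we know that case has
remained open.
P\u{a}unescu~\cite{Pa} proved that automorphisms of~$\calS_\calU$ preserve
conjugacy classes.
De~Bondt and Thom~\cite{DT} determined, from forcing axioms, the isomorphisms
between the groups that arise when $\calU$ is replaced by the cofinite filter.
Non-isomorphic universal sofic groups were found in \cite{Th} and~\cite{AT}, and
non-isomorphic tracial ultraproducts of matrix algebras, when $\CH$ fails,
in~\cite{FHS}.

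We prove that it is consistent that, for some~$\calU$, every automorphism
of~$\calS_\calU$ is inner.
In fact, for this~$\calU$, every isomorphism between the metric ultraproducts of
two sequences $\Sym(k_n)$ and $\Sym(l_n)$ is a conjugation, and one exists only
if $k_n/l_n\to1$ along~$\calU$ (Theorem~\ref{thm.sofic}).
The same ratio classifies the tracial ultraproducts of matrix algebras, so these
$\mathrm{II}_1$~factors have trivial fundamental group
(Theorem~\ref{thm.matrix}).

The idea comes from the paper~\cite{DH} of Dow and Hart, which builds on work of
Stepr\=ans~\cite{St}.
In the Cohen model a new subset of~$\omega$ leaves only a countably generated
trace on a suitable elementary substructure~$M$ of size~$\aleph_1$; in their
terminology, $M\cap\mathcal P(\omega)$ is an $\aleph_0$-ideal subalgebra.
They apply this to an object indexed by $\delta=M\cap\omega_2$, and elementarity
turns the countable description of its trace into a statement about the whole
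universe.
We do this with the pair $(x,F(x))$, where $F$ is an arbitrary map between
ultraproducts and $x$ is the class of the $\delta$-th Cohen real.
The ultrafilter has to be built so that the trace keeps a countable description.
To this end we force with approximations to a name for it that promise to keep
the Cohen reals out of small sets.
That device is Shelah's \cite{Sh2,Sh3}, who used it with $\aleph_3$ Cohen reals;
the countable traces let us work with countable approximations and~$\aleph_2$.

Section~\ref{sec.prelim} fixes notation and states the results that we quote.
In Section~\ref{sec.property} we define $\aleph_0$-separating ultrafilters and
produce a Cohen model that contains one.
Section~\ref{sec.applications} derives the results above from the definition
alone and can be read without any knowledge of forcing.
Some questions are collected in Section~\ref{sec.problems}.

\section{Preliminaries}\label{sec.prelim}

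\subsection{Ultraproducts}

Let $\calU$ be a free ultrafilter on~$\omega$.
A set, map or family of sets is \emph{internal} if it is the ultraproduct of a
sequence of such objects, and an ultraproduct of finite sets is
\emph{hyperfinite}.
The size~$\card x$ of a hyperfinite set is an element of $\omega^\omega/\calU$;
such an element is \emph{infinite} if it exceeds every natural number.
We write $a\approx b$ if the distance between $a$ and~$b$ is infinitesimal.
The word `real' always refers to an ordinary real number.

We use \L o\'s' theorem and countable saturation freely.
In particular, a countable cover of an internal set by internal sets has a finite
subcover, and every $\omega$-sequence in an internal set extends to an internal
sequence.
Also, an internal property that holds for all infinite integers holds for some
natural number, and vice versa.

A \emph{submeasure} on a finite set~$K$ is a monotone and subadditive function
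$\nu:\mathcal P(K)\to\omega$ with $\nu(\emptyset)=0$.
For an arbitrary set~$R$ we read $\nu(R)$ as $\nu(R\cap K)$.

\subsection{Permutations and matrices}

The letters $\Omega$ and $\Omega'$ denote hyperfinite sets of infinite size.
We identify the internal subsets of~$\Omega$ with the elements of the hyperfinite
vector space~$\FF^\Omega$ and put $\mu(a)=\card a/\card\Omega$ and
$d(a,b)=\mu(a+b)$.
The set~$a$ is \emph{null} if $\mu(a)\approx0$.
Dividing by the null sets gives the Loeb measure algebra~$\calB(\Omega)$, which is
a complete Boolean algebra.

The group $\calS(\Omega)$ consists of the internal permutations of~$\Omega$,
modulo those with null support.
Thus $\calS_\calU=\calS(\prod_\calU n)$.
It acts faithfully on~$\calB(\Omega)$, because the support of a
permutation~$\sigma$ has a subset~$a$ of at least a third of its size with
$a\cap\sigma[a]=\emptyset$.

The algebra $\calM(\Omega)$ consists of the internal complex
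$\Omega\times\Omega$-matrices of finite operator norm, modulo those with
$\norm b_2\approx0$.
Here $\norm b_2^2=\tr(b^*b)$ and the trace is normalized.
This is the tracial ultraproduct.
It is a $\mathrm{II}_1$~factor, so its trace is unique, and its unitaries are
represented by unitary matrices.

If $\card\Omega/\card{\Omega'}\approx1$ then there are internal bijections
between co-null subsets of $\Omega$ and~$\Omega'$.
Conjugation by such a bijection gives isomorphisms
$\calS(\Omega)\to\calS(\Omega')$ and $\calM(\Omega)\to\calM(\Omega')$, which we
call \emph{spatial}.
When $\Omega=\Omega'$ the bijection extends to a permutation, so spatial
automorphisms are inner.

\subsection{Cohen reals}

For $A\subseteq\omega_2$ let $\PP_A=\Fn(A\times\omega,\omega)$, and let
$\PP=\PP_{\omega_2}$.
We write $p\restr A$ for the part of~$p$ in~$\PP_A$, we let $G$ denote the generic
filter, and $c_\alpha\in\omega^\omega$ is the $\alpha$-th Cohen real.
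By a \emph{name} we mean a nice $\PP$-name for a subset of~$\omega$, or for an
object coded by one, such as a sequence of hereditarily finite sets or of subsets
of~$\omega$.
It is an \emph{$A$-name} if it is forced to be equal to a $\PP_A$-name; every
name is an $A$-name for some countable~$A$.
Equalities and inclusions between names are meant to be forced by the empty
condition.
For general facts about forcing see~\cite{Ku}.

\subsection{Four quoted results}

The first is a form of Dye's reconstruction theorem.

\begin{theorem}[{\cite[384D]{Fr}}]\label{thm.Fremlin}
Let $\Gamma$ and $\Gamma'$ be groups of automorphisms of complete Boolean
algebras $B$ and~$B'$, and suppose that in both cases every non-zero element of
the algebra supports an involution from the group.
Then for every isomorphism $\Phi:\Gamma\to\Gamma'$ there is an isomorphism
$\theta:B\to B'$ with $\Phi(\sigma)=\theta\sigma\theta^{-1}$ for all~$\sigma$.
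\qed
\end{theorem}

The second says that the symmetric groups are expanders with a bounded number of
generators; we state it in its spectral form.

\begin{theorem}[Kassabov \cite{Ka}]\label{thm.Kassabov}
There are constants $\ell$ and~$C$ such that every finite symmetric group has
generators $\pi_1,\dots,\pi_\ell$ with this property: in every unitary
representation the distance from a vector~$z$ to the space of invariant vectors
is at most $C\max_j\norm{\pi_jz-z}$.\qed
\end{theorem}

The last two concern approximate homomorphisms.

\begin{theorem}[The linearity test, \cite{BLR,BCHKS}]\label{thm.BLR}
If $\varphi:\FF^s\to\FF$ satisfies $\varphi(u)+\varphi(v)=\varphi(u+v)$ for all but
a fraction~$\varepsilon$ of the pairs $(u,v)$, then $\varphi$ agrees with a linear
functional at all but a fraction~$\varepsilon$ of the points.\qed
\end{theorem}

\begin{theorem}[Gowers and Hatami \cite{GH}]\label{thm.GH}
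For every $\varepsilon>0$ there is $\zeta>0$ with the following property.
If $g$ maps a finite group to the unitary $l\times l$-matrices and
$\norm{g(a)g(b)-g(ab)}_2\le\zeta$ for all $a$ and~$b$, then the group has a unitary
representation~$\psi$, of dimension between $l$ and $(1+\varepsilon)l$, with
$\norm{(g(a)\oplus0)-\psi(a)}_2\le\varepsilon$ for all~$a$.\qed
\end{theorem}

\section{A new property of ultrafilters}\label{sec.property}

We first state the property and then build a Cohen model in which some ultrafilter
has it.

\subsection{$\aleph_0$-separating ultrafilters}

We identify a function with its graph.

\begin{definition}\label{def.separating}
A free ultrafilter on~$\omega$ is \emph{$\aleph_0$-separating} if the following
holds.
Let $K$ and~$Y$ be hyperfinite sets, let $\nu$ be an internal submeasure on~$K$
with $\nu(K)$ infinite, and let $F:K\to Y$ be an arbitrary function.
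Then there are internal sets $L_m\subseteq K$ and internal families $\calA_m$ of
subsets of $K\times Y$, for $m\in\omega$, such that
\begin{enumerate}
\item[(S1)] every $\nu(L_m)$ is infinite;
\item[(S2)] every $W\in\bigcap_m\calA_m$ meets~$F$;
\item[(S3)] if $R\subseteq K$ is internal and every $\nu(R\cap L_m)$ is infinite,
  then each internal $W\subseteq K\times Y$ that contains $F\restr R$ belongs to
  $\bigcap_m\calA_m$.
\end{enumerate}
\end{definition}

In words: countably many internal conditions suffice to tell the sets that
miss~$F$ from those that contain a large piece of~$F$.
For an internal~$F$ this is trivial, as one can take $L_m=K$ and
$\calA_m=\{W:W\cap F\neq\emptyset\}$.

\subsection{Shadows}

For the rest of this section the ground model~$V$ satisfies $\GCH$.

A \emph{frame} is a countable set $A\subseteq\omega_2$ together with, for each
$\alpha\in A$, an $(A\cap\alpha)$-name for a sequence
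$\langle(K^\alpha_n,\nu^\alpha_n):n\in\omega\rangle$, where $\nu^\alpha_n$ is a
submeasure on the finite set $K^\alpha_n\subseteq\omega$.
We denote the frame by~$A$ as well.
The \emph{default} sequence has the counting measure on $\{0,\dots,n\}$ as its
$n$-th term.

The countable traces in \cite{St} and~\cite{DH} are generated by the sets
$\{n:p\Vdash n\in X\}$.
We need a dual version that takes the submeasures into account.
Let $X$ be a name for a subset of~$\omega$, let $\alpha\in A$, let
$p\in\PP_{\omega_2\setminus\alpha}$ and let $k\in\omega$.
The \emph{shadow} of~$X$ is the sequence of sets
$$
\sh_n(X,\alpha,p)=\bigl\{i:(\exists t\le p)\bigl(t\restr\alpha\in G\text{ and }
  t\Vdash\text{``}n\in X\text{ and }c_\alpha(n)=i\text{''}\bigr)\bigr\},
$$
and we put
$$
\partial_{\alpha,p,k}X=\bigl\{n:\nu^\alpha_n\bigl(\sh_n(X,\alpha,p)\bigr)>k\bigr\}.
$$
These formulas define $\alpha$-names.
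The following facts hold because a condition decides a statement about $B$-names
exactly when its restriction to~$B$ does.
\begin{enumerate}
\item[(D1)] The operator $\partial_{\alpha,p,k}$ is monotone.
  If $X$ is an $A$-name then one may replace $p$ by $p\restr A$ and take the
  witnesses~$t$ from~$\PP_A$; the shadow and $\partial_{\alpha,p,k}X$ are then
  $(A\cap\alpha)$-names.
\item[(D2)] If $Z$ is an $\alpha$-name then
  $\partial_{\alpha,p,k}(X\cap Z)=Z\cap\partial_{\alpha,p,k}X$.
\item[(D3)] Consequently, an $\alpha$-name that contains~$X$ contains
  $\partial_{\alpha,p,k}X$.
\end{enumerate}

\subsection{Approximations to an ultrafilter}

A \emph{filter} is a set of names for subsets of~$\omega$ that contains the
cofinite sets and is closed under supersets and finite intersections.
It is \emph{proper} if all its members are forced to be non-empty, and
\emph{closed at~$\alpha$} if it is closed under all the operators
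$\partial_{\alpha,p,k}$.

\begin{definition}
An \emph{approximation} is a pair $q=(A_q,\calF_q)$, where $A_q$ is a frame and
$\calF_q$ is a proper filter that is generated by countably many $A_q$-names and
is closed at every $\alpha\in A_q$.
We put $q\le r$ if the frame~$A_q$ extends~$A_r$ and $\calF_q\supseteq\calF_r$.
The resulting partial order is~$\QQ$.
\end{definition}

By~(D1) it is enough to check closure at~$\alpha$ for $X$ in a base of $A_q$-names
and for $p\in\PP_{A_q\setminus\alpha}$.
Taking unions shows that $\QQ$ is countably closed.

For $\delta<\omega_2$ let $q\restr\delta$ consist of the frame $A_q\cap\delta$ and
the filter generated by the $\delta$-names in~$\calF_q$.
This is again an approximation.
Indeed, if $\alpha=\min(A_q\setminus\delta)$ exists then, by (D1) and~(D3), its
filter is generated by the $(A_q\cap\delta)$-names
$\partial_{\alpha,\emptyset,0}X$, where $X$ runs through a countable base
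of~$\calF_q$.

\begin{lemma}\label{lemma.decide}
Let $q\in\QQ$, let $B\subseteq\omega_2$ be countable and let $Z$ be a name for a
subset of~$\omega$.
There is $q'\le q$ such that $B\subseteq A_{q'}$ and $\calF_{q'}$ contains a name
that is forced to be one of $Z$ and $\omega\setminus Z$.
\end{lemma}

\begin{proof}
We first show that any $\gamma\notin A_q$ can be added to the frame, with the
default sequence, without changing the filter.
Let $X\in\calF_q$ be an $A_q$-name and let $p\in\PP_{\omega_2\setminus\gamma}$.
Put $X'=X$ if $A_q\subseteq\gamma$; otherwise put
$X'=\partial_{\alpha,p\restr A_q,0}X$, where $\alpha=\min(A_q\setminus\gamma)$.
If $n\in X'$ and $(\gamma,n)$ is not in the domain of~$p$ then
$\sh_n(X,\gamma,p)=\omega$, as $X$ does not depend on~$c_\gamma$.
So $\partial_{\gamma,p,k}X$ contains $X'$ minus a fixed finite set and belongs
to~$\calF_q$.
By countable closure we may now assume that $B\subseteq A=A_q$ and that $Z$ is an
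$A$-name.

Write $V^\beta=V[G\cap\PP_{A\cap\beta}]$.
For $\alpha\in A$ call a sequence $N=\langle N_n\rangle_n\in V^\alpha$ of subsets
of~$\omega$ \emph{small} if $\sup_n\nu^\alpha_n(N_n)<\infty$, and put
$O_N=\{n:c_\alpha(n)\notin N_n\}$.
By subadditivity the sets~$O_N$, for a fixed~$\alpha$, are closed under finite
intersections.
We choose recursively, for $\beta\le\omega_2$, \ $\PP_{A\cap\beta}$-names for
ultrafilters $U_\beta$ of~$V^\beta$ that increase with~$\beta$, such that $U_\beta$
contains all $(A\cap\beta)$-names from~$\calF_q$ and, for $\alpha\in A$, the
ultrafilter $U_{\alpha+1}$ contains $O_N$ for every small $N\in V^\alpha$.

We can start because $\calF_q$ is proper.
Suppose that $\alpha\in A$ and that $U_\alpha$ has been found, and work
in~$V^\alpha$.
Let $S\in U_\alpha$, let $X\in\calF_q$ be an $A$-name and let $N$ be small, with
bound~$k$.
Given $p\in\PP_{A\setminus\alpha}$ we have $\partial_{\alpha,p,k}X\in U_\alpha$, so
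we can pick $n\in S\cap\partial_{\alpha,p,k}X$ and then
$i\in\sh_n(X,\alpha,p)\setminus N_n$.
A witness for~$i$ provides an extension of~$p$ that forces $n\in S\cap X\cap O_N$.
So this intersection is forced to be non-empty.
This is the finite intersection property needed at stage $\alpha+1$, and also at
every limit stage~$\beta$ in which $A\cap\beta$ is cofinal.
At the other stages nothing changes.

Let $\calF$ be the set of $A$-names that are forced to be in $U=U_{\omega_2}$.
We claim that $\partial_{\alpha,p,k}X\in\calF$ whenever $X\in\calF$, $\alpha\in A$
and $p\in\PP_{A\setminus\alpha}$.
If not, then for some generic filter the complement~$S$ of
$\partial_{\alpha,p,k}X$ is in~$U_\alpha$.
Let $N_n=\sh_n(X,\alpha,p)$ for $n\in S$ and $N_n=\emptyset$ otherwise; this
sequence is small.
Over~$V^\alpha$ the condition~$p$ forces $S\cap X\cap O_N=\emptyset$, although all
three sets are forced to be in~$U$.

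Finally let $Z'\in\calF$ name whichever of $Z$ and $\omega\setminus Z$ is in~$U$.
Add $Z'$ to a countable base of~$\calF_q$ and close off, inside~$\calF$, under
intersections and the countably many operators just considered.
The result generates~$\calF_{q'}$.
\end{proof}

\begin{lemma}\label{lemma.amalgamate}
Let $A$ be a frame and let $r$ be an approximation with frame $A\cap\delta$.
Let $\calG$ be a filter, not assumed to be proper, that is generated by countably
many $A$-names and is closed at every $\alpha\in A\setminus\delta$.
If all $\delta$-names in~$\calG$ belong to~$\calF_r$, then $A$ and the filter
generated by $\calG\cup\calF_r$ form an approximation.
\end{lemma}

\begin{proof}
We may assume that $\beta=\min(A\setminus\delta)$ exists.
Consider a typical generator $X\cap Z$, where $X\in\calG$ is an $A$-name and
$Z\in\calF_r$ is an $(A\cap\delta)$-name.
Closure at the points of $A\setminus\delta$ follows from~(D2).

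Split any $p\in\PP_A$ as $p^-=p\restr\delta$ and $p^+=p\setminus p^-$, and put
$$
Z_p=\partial_{\beta,p^+,0}(X\cap Z)=Z\cap\partial_{\beta,p^+,0}X.
$$
By (D1) and our hypothesis this is an $(A\cap\delta)$-name in~$\calF_r$.
If $G'$ is generic for~$\PP_\delta$ and $n\in Z_p$ in~$V[G']$, then there is
$t\le p^+$ with $t\restr\delta\in G'$ that forces $n\in X\cap Z$.
Applying this to a $G'$ that contains~$p^-$, and to any $n\in Z_p$, we see that $p$
does not force $X\cap Z$ to be empty.
So the filter is proper.

Now let $\alpha\in A\cap\delta$ and $p\in\PP_{A\setminus\alpha}$, and suppose that
$u\in\PP_{A\cap\delta}$ witnesses $i\in\sh_n(Z_p,\alpha,p^-)$.
Apply the same remark to a $G'$ that extends $G\cap\PP_\alpha$ and contains~$u$.
Then $t\cup u$ witnesses $i\in\sh_n(X\cap Z,\alpha,p)$.
It follows that $\partial_{\alpha,p,k}(X\cap Z)$ contains
$\partial_{\alpha,p^-,k}Z_p$, which is in~$\calF_r$.
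\end{proof}

Call $M\prec H(\chi)$, with $\chi$ large and regular, \emph{suitable} if it has
size~$\aleph_1$, is closed under $\omega$-sequences and contains~$\QQ$.
Let $\delta=M\cap\omega_2$.
Then $M$ contains exactly those approximations whose frame is a subset of~$\delta$
and, up to forced equality, exactly the $\delta$-names.

\begin{corollary}
Forcing with~$\QQ$ adds no $\omega$-sequences and preserves cardinals
and~$\GCH$.
\end{corollary}

\begin{proof}
As $\QQ$ is countably closed and of size~$\aleph_2$, it suffices to check the
$\aleph_2$-chain condition.
Let $I$ be a maximal antichain and take a suitable~$M$ with $I\in M$.
Given $q$ there is, in~$M$, an $r\le q\restr\delta$ that extends a member of
$I\cap M$.
Lemma~\ref{lemma.amalgamate}, with $A=A_q\cup A_r$ and $\calG=\calF_q$, shows that
$q$ and~$r$ are compatible.
So $I\subseteq M$.
\end{proof}

\subsection{A Cohen model with an $\aleph_0$-separating ultrafilter}

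Let $H\times G$ be generic for $\QQ\times\PP$.
Then $V[H][G]$ is obtained by adding $\aleph_2$ Cohen reals to a model of $\GCH$,
and all its reals have names in~$V$.
Let $\calU$ be the set of values of the names in $\bigcup_{q\in H}\calF_q$.
By Lemma~\ref{lemma.decide} it is a free ultrafilter.

\begin{remark}\label{rem.insert}
If $(q,\emptyset)$ forces $Z\in\calU$, then the name supplied by
Lemma~\ref{lemma.decide} must be equal to~$Z$, so $Z\in\calF_{q'}$ for some
$q'\le q$.
By countable closure one can do this for countably many~$Z$ at once.
\end{remark}

\begin{theorem}\label{thm.model}
In $V[H][G]$ the ultrafilter $\calU$ is $\aleph_0$-separating.
\end{theorem}

\begin{proof}
Let $(q_0,p_0)$ force that $K$, $Y$, $\nu$ and~$F$ are as in
Definition~\ref{def.separating}.
We find an extension that forces the conclusion.
We may assume that $K$, $Y$ and~$\nu$ are given by names for sequences
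$\langle K_n\rangle$, $\langle Y_n\rangle$ and $\langle\nu_n\rangle$, where $K_n$
and~$Y_n$ are non-empty finite subsets of~$\omega$ and $\nu_n$ is a submeasure
on~$K_n$, and that $\langle(K_n,\nu_n)\rangle$ is the default sequence if
$p_0\notin G$.
By Remark~\ref{rem.insert} we may also assume that these are $A_{q_0}$-names and
that all sets $\{n:\nu_n(K_n)>k\}$ are in~$\calF_{q_0}$.

Take a suitable~$M$ that contains these objects, including the
$(\QQ\times\PP)$-name for~$F$, and put $\delta=M\cap\omega_2$.
For a $\delta$-name $R=\langle R_n\rangle$ with $R_n\subseteq K_n$ let
$$
X_R=\{n:c_\delta(n)\in R_n\}.
$$
Add $\delta$ to the frame of~$q_0$, with the sequence $\langle(K_n,\nu_n)\rangle$.
For a $\delta$-name~$Z$ the set $\partial_{\delta,t,k}(Z\cap X_K)$ contains
$Z\cap\{n:\nu_n(K_n)>k\}$ minus a fixed finite set.
By this and~(D3), Lemma~\ref{lemma.amalgamate} applies to the filter generated by
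$\calF_{q_0}$ and~$X_K$, and we get $q_1\le q_0$ with $X_K\in\calF_{q_1}$.
Thus $q_1$ forces that the class~$[c_\delta]$ is an element of~$K$.

Choose $(q,p)\le(q_1,p_0)$ and a name~$y$ for an element of $\prod_nY_n$ such that
$$
(q,p)\Vdash F([c_\delta])=[y].
$$
We arrange that $p\in\PP_{A_q}$ and that $y$ is an $A_q$-name, and we write
$p^-=p\restr\delta$ and $p^+=p\setminus p^-$.
We now describe the trace of the pair $([c_\delta],[y])$ on~$M$.

Let $\calX$ be a countable base of~$\calF_q$ that consists of $A_q$-names.
For $X\in\calX$ and $t\in\PP_{A_q\setminus\delta}$ form the sequence
$\langle K_n\cap\sh_n(X,\delta,t)\rangle_n$.
These countably many $\delta$-names define the sets~$L_m$.

For a $\delta$-name $W=\langle W_n\rangle$ for a sequence of finite sets let $Z_W$
name $\{n:(c_\delta(n),y(n))\in W_n\}$ if $p^+\in G$, and $\omega$ otherwise.
For a finite set~$w$ let $Z_w$ be defined from the constant sequence.
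Let $\calT$ be the countable set of finite compositions of the maps
$$
X\mapsto X\cap\partial_{\alpha,t,k}X\qquad
(\alpha\in A_q\setminus\delta,\ t\in\PP_{A_q\setminus\alpha},\ k\in\omega).
$$
For $X\in\calX$ and $\tau\in\calT$ put
$$
\calA^{X,\tau}_n=\bigl\{w\subseteq K_n\times Y_n:
   n\in\partial_{\delta,\emptyset,0}\,\tau(X\cap Z_w)\bigr\}.
$$
These countably many $\delta$-names define the families~$\calA_m$.
The names $Z_W$ and~$Z_w$ agree on the $\delta$-name $\{n:W_n=w\}$, and by~(D2) our
operators commute with intersecting with it.
So, whenever $W_n\subseteq K_n\times Y_n$ for all~$n$,
\begin{equation}\label{eq.trace}
\{n:W_n\in\calA^{X,\tau}_n\}=\partial_{\delta,\emptyset,0}\,\tau(X\cap Z_W).
\end{equation}
Observe that if $q'\le q$ and $Z_W\in\calF_{q'}$, then all the sets
in~\eqref{eq.trace} are in~$\calF_{q'}$.
This applies to $q'=q$ and $W=K\times Y$, because then $Z_W\supseteq X_K$.
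Hence $(q\restr\delta,\emptyset)$ forces $K\times Y\in\bigcap_m\calA_m$.
It also forces~(S1), since the sets $\partial_{\delta,t,k}X$ are $\delta$-names
in~$\calF_q$.

The condition $(q\restr\delta,p^-)$ extends $(q_0,p_0)$.
It belongs to~$M$, and so do the sequences of names for the $L_m$ and
the~$\calA_m$.
The next two claims therefore finish the proof.

\begin{claim}
$(q\restr\delta,p^-)$ forces~(S2).
\end{claim}

Otherwise, by elementarity, $M$ contains a condition $(r,s)\le(q\restr\delta,p^-)$
and a name~$W$ such that $(r,s)$ forces that $W$ is in $\bigcap_m\calA_m$ and
misses~$F$.
Redefine $W$ to be $K\times Y$ if $s\notin G$; now $(r,\emptyset)$ forces
$W\in\bigcap_m\calA_m$.
Extend $r$, inside~$M$, so that $W$ is an $A_r$-name and all the sets
in~\eqref{eq.trace} are in~$\calF_r$.

Let $\calG$ be the filter generated by the names $\tau(X\cap Z_W)$, for $X\in\calX$
and $\tau\in\calT$.
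The members of~$\calT$ are monotone and shrink their arguments, so
$\tau\tau'S\subseteq\tau S\cap\tau'S$ for all~$S$ and these names form a base
of~$\calG$.
By the definition of~$\calT$ the filter~$\calG$ is closed at every
$\alpha\in A_q\setminus\delta$.
By~(D3) each $\delta$-name in~$\calG$ contains one of the sets
in~\eqref{eq.trace}.
Lemma~\ref{lemma.amalgamate}, with $A=A_q\cup A_r$, gives $q'\le q,r$ with
$Z_W\in\calF_{q'}$.
But $(q',s\cup p^+)$ extends both $(q,p)$ and $(r,s)$, and it forces
$([c_\delta],[y])\in W\cap F$.
This is a contradiction.

\begin{claim}
$(q\restr\delta,p^-)$ forces~(S3).
\end{claim}

Otherwise $M$ contains a condition $(r,s)\le(q\restr\delta,p^-)$ and names $R$
and~$W$ that $(r,s)$ forces to be a counterexample.
Redefine them to be $K$ and $K\times Y$ if $s\notin G$; now $(r,\emptyset)$ forces
that every $\nu(R\cap L_m)$ is infinite.
Extend $r$, inside~$M$, so that $R$ and~$W$ are $A_r$-names and $\calF_r$ contains
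all the sets
$$
\bigl\{n:\nu_n\bigl(R_n\cap\sh_n(X,\delta,t)\bigr)>k\bigr\}
 =\partial_{\delta,t,k}(X\cap X_R),
$$
for $X\in\calX$, $t\in\PP_{A_q\setminus\delta}$ and $k\in\omega$.

Let $\calG$ be generated by $\calF_q$, $\calF_r$ and~$X_R$.
By the choice of~$r$ and~(D2) it is closed at~$\delta$, and by~(D3) its
$\delta$-names are in~$\calF_r$.
It is closed at the larger points~$\alpha$ of~$A_q$ by~(D2), because $X_R$ is an
$\alpha$-name.
Lemma~\ref{lemma.amalgamate} gives $q'\le q,r$ with $X_R\in\calF_{q'}$.

We check that $(q',\emptyset)$ forces $Z_W\in\calU$.
If $p^+\notin G$ or $s\notin G$ then $Z_W$ contains~$X_K$.
If both are in~$G$ then so is~$p$, and hence
$([c_\delta],[y])\in F\restr R\subseteq W$.
By Remark~\ref{rem.insert} we may assume that $Z_W\in\calF_{q'}$.
Then all the sets in~\eqref{eq.trace} are in~$\calF_{q'}$, so $(q',s)$ forces
$W\in\bigcap_m\calA_m$.
This contradicts the choice of~$(r,s)$.
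\end{proof}

\section{The assumption ``$\calU$ is $\aleph_0$-separating''}
\label{sec.applications}

In this section all ultraproducts are formed with one fixed $\aleph_0$-separating
ultrafilter.

\subsection{Maps that preserve small internal sets}

Two subsets of an internal metric space are \emph{$\eta$-close} if each point of
either set is at distance at most~$\eta$ from a point of the other.
A set is \emph{nearly internal} if for every real $\eta>0$ it is $\eta$-close to an
internal set.
The following theorem is the only place where we use
Definition~\ref{def.separating}.

\begin{theorem}\label{thm.small.sets}
Let $D$ be a hyperfinite set, $(Y,\rho)$ a hyperfinite metric space, $\eta$ a
positive real and $r$ an infinite integer.
Let $f:D\to Y$ be any map with $\rho(f(a),f(a'))>4\eta$ whenever $a\neq a'$.
Suppose that $f[x]$ is $\eta$-close to an internal set for every internal
$x\subseteq D$ with $\card x\le r^2$.
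Then there are an internal set $E\subseteq D$ with $\card E\le r^2$ and an internal
map $g:D\setminus E\to Y$ such that $\rho(f(a),g(a))\le2\eta$ for all
$a\in D\setminus E$.
\end{theorem}

\begin{proof}
For each $x$ as in the statement choose an internal set $F(x)$ that is $\eta$-close
to~$f[x]$.
Let $K$ be the hyperfinite set of internal subsets of~$D$ of size at most~$r$.

A \emph{pattern} is an internal partial function from $D$ to $\{0,1\}$.
A set $R\subseteq K$ \emph{realizes} it if it extends to the characteristic function
of a member of~$R$.
For internal~$R$ let $\nu(R)$ be the least~$j$ with this property: for every
internal $E\subseteq D$ with $\card E\le r-j$ there is a pattern of size at
most~$j$, with domain disjoint from~$E$, that $R$ does not realize.
The property is vacuous for $j=r+1$, and $\nu(K)=r+1$.
Clearly $\nu$ is internal and monotone, and $\nu(\emptyset)=0$.
To see that it is subadditive let $\card E\le r-\nu(R)-\nu(R')$.
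Choose a pattern~$t$ for $R$ that avoids~$E$, and then a pattern~$t'$ for~$R'$ that
avoids both $E$ and the domain of~$t$.
Then $R\cup R'$ does not realize $t\cup t'$.

Apply Definition~\ref{def.separating} to $\nu$ and to $F\restr K$, which maps $K$
into the internal power set of~$Y$.
We get sets $L_m$ and families~$\calA_m$.
The integer $j_m=\nu(L_m)-1$ is infinite, and there is an internal set~$E_m$ with
$\card{E_m}\le r-j_m$ such that $L_m$ realizes every pattern of size at most~$j_m$
that avoids~$E_m$.
Extend $\langle E_m\rangle_m$ to an internal sequence of $r$ sets of size at
most~$r$ and let $E$ be its union.

Let $a,a'\in D\setminus E$ be distinct and put
$R=\{x\in K:a\in x,\ a'\notin x\}$.
Then $R\cap L_m$ realizes every pattern of size at most $j_m-2$ that avoids
$E_m\cup\{a,a'\}$, so $\nu(R\cap L_m)>j_m-2$.
Hence (S3) applies to~$R$, and all the more to $\{x\in K:a\in x\}$; for the latter
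set the same argument works without~$a'$.

For $a\in D$ and $b\in Y$ let
$$
W_{a,b}=\{(x,y):a\in x\text{ and }\rho(b,y)>\eta\},
$$
where $\rho(b,y)$ is the distance from the point~$b$ to the internal set~$y$.
Define internal relations by
$$
S_m=\bigl\{(a,b)\in(D\setminus E)\times Y:
  \rho(b,F(E))>3\eta\text{ and }W_{a,b}\notin\calA_m\bigr\}.
$$
If $a\in D\setminus E$ then $\rho(f(a),F(E))>3\eta$, and $W_{a,f(a)}$ misses~$F$.
By~(S2) the pair $(a,f(a))$ belongs to some~$S_m$.

Conversely, let $(a,b)\in S_m$; we show that $\rho(b,f(a))\le2\eta$.
Suppose not.
There is at most one~$a'$ with $\rho(b,f(a'))\le2\eta$.
If it exists then $a'\neq a$, and $a'\notin E$ because $\rho(b,F(E))>3\eta$.
Let $R$ consist of the $x\in K$ that contain~$a$ and, if $a'$ exists, omit~$a'$.
For $x\in R$ every point of~$f[x]$ is further than $2\eta$ from~$b$, so
$\rho(b,F(x))>\eta$.
Thus $F\restr R\subseteq W_{a,b}$, and (S3) gives $W_{a,b}\in\calA_m$, a
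contradiction.

The domains of the~$S_m$ cover $D\setminus E$, so finitely many of them do.
Let $g$ be an internal choice function for the union of the corresponding
relations.
\end{proof}

For homomorphisms we can dispose of the exceptional set and of the error.
Call an internal set $x\subseteq\FF^\Omega$ \emph{short} if
$16^{\card x}\le\card\Omega^{1/2}$.

\begin{proposition}\label{prop.internal}
Let $(\Gamma,\rho)$ be an ultraproduct of compact groups with bi-invariant metrics.
Let $f:\FF^\Omega\to\Gamma$ satisfy
$$
f(a+b)\approx f(a)f(b)\quad\text{and}\quad
\rho(f(a),f(b))\approx d(a,b)^{1/2}
$$
for all $a$ and~$b$.
If $f[x]$ is nearly internal for every short~$x$, then there is an internal map
$g:\FF^\Omega\to\Gamma$ with $g(a)\approx f(a)$ for all~$a$.
\end{proposition}

\begin{proof}
By compactness there is an internal map from~$\Gamma$ onto a hyperfinite subset~$Y$
that moves points by infinitesimal amounts.
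So we may assume that $f$ maps into~$Y$ and that the approximating internal sets are
subsets of~$Y$.
Fix an infinite~$r$ with $16^{r^2}\le\card\Omega^{1/2}$.

Let $\varepsilon\le\frac12$ be a positive real, and let $D$ be a maximal internal
subset of~$\FF^\Omega$ in which distinct points have $d$-distance more
than~$\varepsilon^2$.
Apply Theorem~\ref{thm.small.sets} to $f\restr D$, with $\eta=\varepsilon/5$, to get
$E$ and an internal map~$g'$.
By Chebyshev's inequality a $d$-ball of radius at most~$\frac14$ contains at most a
fraction $4/\card\Omega$ of~$\FF^\Omega$, and $4r^2/\card\Omega\approx0$.
So more than half of the points of~$\FF^\Omega$ are within~$\varepsilon^2$ of
$D\setminus E$, and every~$a$ is the sum of two such points.
Choose them internally, together with nearby points $a_1,a_2\in D\setminus E$, and
put $g_\varepsilon(a)=g'(a_1)g'(a_2)$.
Up to an infinitesimal its distance to~$f(a)$ is at most $2\varepsilon+4\eta$, so it
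is less than~$3\varepsilon$.

By countable saturation there is an internal~$g$ whose uniform distance to
$g_{1/m}$ is at most $6/m$ for all $m\ge2$.
This map is as required.
\end{proof}

We also need a simple stability lemma; see~\cite{FaApprox} for results of this
kind.

\begin{lemma}\label{lemma.point.map}
Let $\Lambda:\FF^\Omega\to\FF^{\Omega'}$ be internal and linear, with
$\mu(\Lambda a)\approx\mu(a)$ for all~$a$.
Then there is an internal map $h:\Omega'\to\Omega$ with co-null range such that
$\Lambda a\approx a\circ h$ for all~$a$.
\end{lemma}

\begin{proof}
Write $(\Lambda a)(j)=\sum_{i\in I_j}a(i)$.
Taking $a=\Omega$ shows that $I_j\neq\emptyset$ outside a null set.
Now average over random~$a$ whose coordinates are independent and equal to~$1$ with
probability~$\frac14$.
We find that the mean value of $\frac12(1-2^{-\card{I_j}})$, for $j\in\Omega'$, is
infinitely close to~$\frac14$.
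This quantity equals~$\frac14$ if $\card{I_j}=1$ and is at least~$\frac38$ if
$\card{I_j}\ge2$.
So outside a null set $I_j$ is a singleton $\{h(j)\}$; define $h$ to be constant on
that null set.
If $a$ is the complement of the range of~$h$ then $\Lambda a\approx0$, so $a$ is
null.
\end{proof}

\subsection{Universal sofic groups}

Let $\Phi:\calS(\Omega)\to\calS(\Omega')$ be an isomorphism of abstract groups.
Every non-null internal set supports an involution, so Theorem~\ref{thm.Fremlin}
gives an isomorphism $\theta:\calB(\Omega)\to\calB(\Omega')$ with
$\Phi(\sigma)=\theta\sigma\theta^{-1}$.

The map~$\theta$ preserves measure.
Indeed, the pull-back of the measure on~$\calB(\Omega')$ is invariant
under~$\calS(\Omega)$, which acts transitively on the elements of any given measure.
So it agrees with the measure on~$\calB(\Omega)$ at rational values, and by
monotonicity everywhere.

Choose a map $f:\FF^\Omega\to\FF^{\Omega'}$ that induces~$\theta$.
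To apply Proposition~\ref{prop.internal} we describe each short set by finitely many
equations that involve permutations.
The equations combine the linearity test with a noise test, as in
H\aa stad's work~\cite{Ha}, and they use an expander to define a space of invariant
vectors, which is a familiar device (see for instance~\cite{Go}).

\begin{lemma}\label{lemma.short.sofic}
If $x\subseteq\FF^\Omega$ is short then $f[x]$ is nearly internal.
\end{lemma}

\begin{proof}
Let $x=\{a_1,\dots,a_s\}$, with $s\ge1$, and put $J=\FF^s$.
The sets~$a_i$ cut $\Omega$ into at most $2^s$ pieces.
Discard fewer than $8^s$ points from each piece to make its size a multiple
of~$8^s$; in total we discard a null set.
What remains can be identified with $\Xi\times J^3$ in such a way that the value
of~$a_i$ at $(\xi,u,v,w)$ depends only on~$\xi$.
Let $e(\xi)\in J$ list these $s$ values, and let $u_i\in\FF^\Omega$ be the $i$-th
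coordinate of~$u$, extended by zero.

Define permutations of~$\Omega$, which fix the discarded points, by
\begin{align*}
\tau_1(\xi,u,v,w)&=(\xi,v,u,w), &
\tau_2(\xi,u,v,w)&=(\xi,u+v,v,w),\\
\tau_3(\xi,u,v,w)&=(\xi,u+vw,v,w), &
\tau_4(\xi,u,v,w)&=(\xi,u+e(\xi),v,w),
\end{align*}
where $vw$ is the coordinatewise product.
Let $\pi_1,\dots,\pi_\ell$ fix~$u$ and act on $(\xi,v,w)$ as the generators of
$\Sym(\Xi\times J^2)$ from Theorem~\ref{thm.Kassabov}.
For $b\in\FF^\Omega$ put
$$
\Delta(b)=\sum_{j=1}^\ell d(b\circ\pi_j,b)+d(b+b\circ\tau_1,b\circ\tau_2)
  +\bigl\lvert d(b\circ\tau_3,b)-\tfrac14\bigr\rvert .
$$

We claim that $\Delta(b)\approx0$ if and only if $b\approx u_i$ for some~$i$.
One checks directly that $\Delta(u_i)\approx0$.
Suppose that $\Delta(b)\approx0$.
By the first term and Theorem~\ref{thm.Kassabov}, the $\{0,1\}$-valued function~$b$
is infinitely close in~$L^2$ to a function of~$u$ alone, which we can round to a map
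$\varphi:J\to\FF$.
By the second term and Theorem~\ref{thm.BLR} we may take
$\varphi=\sum_{i\in I}u_i$ for some internal set~$I$.
Then $d(b\circ\tau_3,b)$ is infinitely close to the probability that
$\sum_{i\in I}v_iw_i=1$, which is $\frac12(1-2^{-\card I})$.
The third term now gives $\card I=1$, and the claim is proved.

Note that $u_i+u_i\circ\tau_4\approx a_i$.
Let $\eta$ be a positive real.
By the claim the statement
\begin{equation}\label{eq.decode}
\text{if }\Delta(b)\le2/m\text{ then }d(b+b\circ\tau_4,a_i)\le\eta/2
\text{ for some }i
\end{equation}
holds for all infinite~$m$.
It is internal, so it holds for some natural number~$m$.

Choose representatives $\pi_j'$ and~$\tau_j'$ of the $\Phi$-images of our
permutations and use them to define an internal function $\Delta'$
on~$\FF^{\Omega'}$ by the same formula.
Because $\theta$ is additive, measure-preserving and equivariant we have, for
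all~$b$,
$$
\Delta'(f(b))\approx\Delta(b)\quad\text{and}\quad
f(b)+f(b)\circ\tau_4'\approx f(b+b\circ\tau_4).
$$
Consider the internal set $y=\{b'+b'\circ\tau_4':\Delta'(b')\le1/m\}$.
Taking $b'=f(u_i)$ shows that $f(a_i)$ is infinitely close to a point of~$y$.
Since $\theta$ is onto, every~$b'$ is infinitely close to some~$f(b)$, so
\eqref{eq.decode} shows that each point of~$y$ is within~$\eta$ of some~$f(a_i)$.
\end{proof}

\begin{theorem}\label{thm.sofic}
If $\Phi:\calS(\Omega)\to\calS(\Omega')$ is a group isomorphism then
$\card\Omega/\card{\Omega'}\approx1$ and $\Phi$ is spatial.
In particular, every automorphism of~$\calS(\Omega)$ is inner.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma.short.sofic} we can apply Proposition~\ref{prop.internal} to
$\Gamma=\FF^{\Omega'}$, with the metric~$d^{1/2}$.
We obtain an internal map~$g$ that induces~$\theta$.
The maximum of $d(g(a+b),g(a)+g(b))$ is attained and hence infinitesimal.

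Apply Theorem~\ref{thm.BLR} to each coordinate of~$g$.
This yields an internal linear map~$\Lambda$ for which the mean value of
$d(g(a),\Lambda a)$ is infinitesimal.
So $g(a)\approx\Lambda a$ on an internal set that contains more than half of the
points of~$\FF^\Omega$.
Every point is a sum of two of these, and it follows that $\Lambda$
induces~$\theta$.

By Lemma~\ref{lemma.point.map} there is an internal $h:\Omega'\to\Omega$ with co-null
range such that $a\mapsto a\circ h$ induces~$\theta$.
In particular the standard part of $\card\Omega/\card{\Omega'}$ is at most~$1$.
The same argument applies to~$\Phi^{-1}$, so $\card\Omega/\card{\Omega'}\approx1$.
Choosing one point in each non-empty fibre of~$h$ we now see that $h$ restricts to a
bijection between co-null sets.
For every~$\sigma$ the conjugate of~$\sigma$ by this bijection acts
on~$\calB(\Omega')$ as $\theta\sigma\theta^{-1}$, and so does $\Phi(\sigma)$.
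The action is faithful, so the two are equal.
\end{proof}

Combining this with Theorem~\ref{thm.model}, and with the situation under~$\CH$, we
get the result announced in the title.

\begin{corollary}
If\/ $\ZFC$ is consistent then it does not decide whether there is a free
ultrafilter~$\calU$ on~$\omega$ such that all automorphisms of~$\calS_\calU$ are
inner.
The existence of such an ultrafilter is consistent with $2^{\aleph_0}=\aleph_2$.\qed
\end{corollary}

\subsection{Matrix algebras}

Now let $\Phi:\calM(\Omega)\to\calM(\Omega')$ be a $*$-isomorphism.
It preserves the trace and hence the norm $\norm{\cdot}_2$.
For $a\in\FF^\Omega$ let $z_a$ be the diagonal matrix with entries $(-1)^{a(i)}$.
Then
$$
z_{a+b}=z_az_b,\qquad \tr z_a=1-2\mu(a),\qquad
\tfrac12\norm{z_a-z_b}_2=d(a,b)^{1/2}.
$$
Let $f(a)$ be a unitary matrix that represents $\Phi(z_a)$.
We do not know beforehand that $\Phi$ respects the diagonal, so our equations must
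single it out.

\begin{lemma}\label{lemma.short.matrix}
If $x\subseteq\FF^\Omega$ is short then $f[x]$ is nearly internal.
\end{lemma}

\begin{proof}
We keep the decomposition $\Xi\times J^3$ and the permutations
$\tau_1,\dots,\tau_4$ from the proof of Lemma~\ref{lemma.short.sofic}, and add
$\tau_0(\xi,u,v,w)=(\xi,u,u+v,w)$.
We regard them as unitary matrices and write $b^\tau=\tau^*b\tau$, so that
$z_a^\tau=z_{a\circ\tau}$.

Let $N=\card{\Xi\times J^2}$ and take an irreducible representation of $\Sym(N+1)$
of dimension~$N$, acting in the variables $(\xi,v,w)$.
Let $\pi_1,\dots,\pi_\ell$ be the images of the generators from
Theorem~\ref{thm.Kassabov}, tensored with the identity in the variable~$u$ and
extended by the identity on the discarded points.
For a unitary matrix~$b$ put
\begin{multline*}
\Delta(b)=\sum_{j=1}^\ell\norm{b^{\pi_j}-b}_2+\norm{b^{\tau_0}-b}_2+\norm{b^*-b}_2\\
 +\norm{b\,b^{\tau_1}-b^{\tau_2}}_2+\bigl\lvert\norm{b^{\tau_3}-b}_2-1\bigr\rvert.
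\end{multline*}
Then $\Delta(z_{u_i})\approx0$ for all~$i$.

Suppose conversely that $\Delta(b)\approx0$; we may ignore the discarded points.
Apply Theorem~\ref{thm.Kassabov} to the action of $\Sym(N+1)$ by conjugation.
With Schur's lemma it gives $b\approx1\otimes c$, where $c$ is a contraction that
acts in the variable~$u$.
Conjugation by~$\tau_0$ tensors the $(u,u')$-entry of~$c$ with the translation
of~$v$ by $u+u'$, which has trace zero if $u\neq u'$.
Therefore
$$
\norm{(1\otimes c)^{\tau_0}-1\otimes c}_2^2=2\norm{c-c_0}_2^2,
$$
where $c_0$ is the diagonal part of~$c$, and so $b\approx1\otimes c_0$.
As $b$ is unitary and $b^*\approx b$, we can round the entries of~$c_0$ to~$\pm1$ and
get $b\approx z_\varphi$ for a function~$\varphi$ of~$u$ alone.
The last two terms of~$\Delta$ are now the linearity test and the noise test
for~$\varphi$, and as before they give $b\approx z_{u_i}$ for some~$i$.
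It follows that $b\,b^{\tau_4}\approx z_{a_i}$.

Given a real $\eta>0$ there is thus a natural number~$m$ such that
$\Delta(b)\le2/m$ implies $\norm{b\,b^{\tau_4}-z_{a_i}}_2\le\eta/2$ for some~$i$.
Define $\Delta'$ using unitary representatives $\pi_j'$ and~$\tau_j'$ of the
$\Phi$-images of the $\pi_j$ and~$\tau_j$.
Since $\Phi$ is an isometric isomorphism between the unitary groups, the set of all
$b\,b^{\tau_4'}$, for unitary~$b$ with $\Delta'(b)\le1/m$, is $\eta$-close to~$f[x]$,
exactly as in Lemma~\ref{lemma.short.sofic}.
\end{proof}

\begin{theorem}\label{thm.matrix}
If $\Phi:\calM(\Omega)\to\calM(\Omega')$ is a $*$-isomorphism then
$\card\Omega/\card{\Omega'}\approx1$, and on the diagonal matrices $\Phi$ agrees with
a spatial isomorphism followed by an inner automorphism.
In particular, the fundamental group of~$\calM(\Omega)$ is trivial.
\end{theorem}

\begin{proof}
Proposition~\ref{prop.internal}, applied to the unitary group with the metric
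$\frac12\norm{b-b'}_2$, gives an internal~$g$ with $g(a)\approx f(a)$ for all~$a$.
By Theorem~\ref{thm.GH} we may assume, after adding a null set of points
to~$\Omega'$, that $g$ is an internal unitary representation of~$\FF^\Omega$.
Diagonalize it: $g(a)=wz_{\Lambda a}w^*$, where $w$ is unitary and
$\Lambda:\FF^\Omega\to\FF^{\Omega'}$ is internal and linear.
Comparing traces we get $\mu(\Lambda a)\approx\mu(a)$.

Lemma~\ref{lemma.point.map} provides $h:\Omega'\to\Omega$, with co-null range, such
that $wz_{a\circ h}w^*$ represents $\Phi(z_a)$ for all~$a$.
As in the proof of Theorem~\ref{thm.sofic} it follows by symmetry that
$\card\Omega/\card{\Omega'}\approx1$ and that $h$ restricts to a bijection between
co-null sets.
The $z_a$ span a dense subspace of the diagonal algebra, which proves the first
assertion.

Finally, the corner of~$\calM(\Omega)$ given by a projection of trace $t\in(0,1)$ is
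isomorphic to $\calM(a)$ for an internal $a\subseteq\Omega$ with $\mu(a)\approx t$.
By what we have just shown it is not isomorphic to~$\calM(\Omega)$.
\end{proof}

\section{Problems}\label{sec.problems}

\subsection{Matrix algebras again}

The proof of Theorem~\ref{thm.sofic} succeeds because an automorphism
of~$\calS(\Omega)$ is determined by its effect on~$\calB(\Omega)$.
An automorphism of~$\calM(\Omega)$ is not determined by its effect on the diagonal,
and Theorem~\ref{thm.matrix} stops short of showing that it is inner.

\begin{question}
Is it consistent that some $\calM(\Omega)$ has only inner automorphisms?
Does this hold for $\aleph_0$-separating ultrafilters?
\end{question}

\subsection{Other ultrafilters and other models}

Our results concern one ultrafilter, and we prepared the ground model before adding
the Cohen reals.
We do not know whether either restriction is needed.

\begin{question}
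Is it consistent that for \emph{every} free ultrafilter~$\calU$ on~$\omega$ all
automorphisms of~$\calS_\calU$ are inner?
\end{question}

\begin{question}
Does adding $\aleph_2$ Cohen reals to an arbitrary model of~$\GCH$ produce an
$\aleph_0$-separating ultrafilter?
\end{question}

\end{document}
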